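# Exact Particle-Hole Edge of a Fermi Fluid at Any Collision Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi-liquid transport equation describes how particle-hole excitations give way to sound as collisions become frequent. Between the collisionless and hydrodynamic limits, it has been solved numerically or with model collision terms. We obtain exact results across this crossover with the full low-temperature collision integral. The logarithmic edge of the Lindhard function becomes a branch point whose exponent is complex, depends on the collision rate, and solves an explicit equation. Density waves therefore have an anomalous, chirped tail at late times. For attractive interactions and rare collisions, this tail outlives every collective mode, so that sound takes over at a sharp threshold. The exponent extends beyond weak coupling through a single parameter.

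## I. Introduction

A Fermi liquid responds to a density perturbation through a particle-hole continuum when collisions are rare, and through first sound when they are frequent [1]. Huang *et al.* followed this evolution in a uniform ⁶Li gas and reproduced it with a parameter-free transport equation [2]. They solved that equation analytically in the two limits and numerically in between.

The limits are now well understood. The exact transport coefficients of Refs. [3] have been complemented by the dispersion of first sound [4], by interaction corrections [5], and by calculations at arbitrary temperature [6]. Ref. [7] treats zero sound to second order in the scattering length.

In the crossover, however, solutions with the full collision integral remain numerical [2,7,8]. Analytic results use relaxation-time models. With a single relaxation time, the continuum edge stays logarithmic [9,10] and sound appears at a sharp threshold [9]. That threshold can disappear when the relaxation time depends on momentum [11]. The edge matters because it controls the late-time response when no pole does [12]. To our knowledge, its form for the actual collision integral has not been determined.

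Here we determine it from the collisionless to the hydrodynamic regime, without truncating in angle or in energy. It differs qualitatively from the relaxation-time result even when collisions are weak. The proofs are given in the appendices.

## II. Transport equation at low temperature

We set $\hbar=k_B=1$. The gas has scattering length $a_s$ and Landau parameter $F=2k_Fa_s/\pi>-1$, and is driven at wavevector $q$. A quasiparticle of energy $\mu+\pi T\xi$ scatters at the rate $\Gamma_0(1+\xi^2)$, with $\Gamma_0=2\pi ma_s^2T^2$. The crossover is controlled by
$$K=\omega_0/\Gamma_0,\qquad \omega_0=qv_F,$$
which is $\omega_0\tau_{\rm coll}/\pi$ in the notation of Ref. [2].

Our starting point is the limit $T/T_F\to0$, at fixed $K$, of the equation of Ref. [2]. It is given in Eqs. (7)–(11) of Ref. [4]. With $\delta f\propto-f'_{\rm FD}\cosh(\pi\xi/2)\,\psi$, its in-scattering term is a convolution with $\xi/[2\sinh(\pi\xi/2)]$. Following Refs. [3], we Fourier transform from $\xi$ to $x$, which turns this convolution into multiplication by $S=\operatorname{sech}^2x$. Only even functions of $x$ are driven, and
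$$(s+\mathcal L+iKu)\psi=-iKu\,\psi_0\,\big(F\langle\psi_0,\psi\rangle+u_{\rm ext}\big),\qquad \mathcal L=1-\partial_x^2-AS. \tag{1}$$
Here $s=-i\omega/\Gamma_0$, $u=\cos\theta$, $\psi_0=\operatorname{sech}x/\sqrt2$, and $\langle f,g\rangle=\frac12\int du\,dx\,fg$. The operator $A$ multiplies the Legendre polynomial $P_l(u)$ by
$$A_l=\frac{4-2(-1)^l}{2l+1}.$$
Since $\mathcal L\psi_0=0$, the dimensionless density response of Ref. [2] is
$$\tilde\chi=-\frac1{2\pi^2}\frac{\Pi}{1+F\Pi},\qquad \Pi=1-sR,\qquad R=\langle\psi_0,(s+\mathcal L+iKu)^{-1}\psi_0\rangle. \tag{2}$$

For each $F$, the results below hold for every $K>0$ outside a possibly empty set of isolated values, which can accumulate only at $K=0$. These values correspond to accidents such as a pole lying exactly on a branch point.

## III. Edge of the particle-hole continuum

We measure the distance to the edge by $z=(\omega-\omega_0+i\Gamma_0)/2\omega_0$. Our main result is that, as $z\to0$,
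$$\tilde\chi=\tilde\chi_e+\tilde\chi_1z+\mathcal A\,z^\nu+o(|z|^{\operatorname{Re}\nu}),\qquad \mathcal A\ne0, \tag{3}$$
uniformly in closed subsectors of $-\pi/2<\arg z<3\pi/2$. The exponent $\nu$ is the root with smallest positive real part of
$$\boxed{\,h(\nu)\equiv2\,\frac{\Gamma(\frac34+\frac\nu2)\,\Gamma(\frac34-\frac\nu2)}{\Gamma(\frac14+\frac\nu2)\,\Gamma(\frac14-\frac\nu2)}=\gamma,\qquad \gamma=\frac{2(1+i)}{\sqrt K}.\,} \tag{4}$$
It does not depend on $F$, and it satisfies $0<\operatorname{Re}\nu<2$ and $\operatorname{Im}\nu<0$. On the collisionless side, expanding Eq. (4) gives
$$\nu=\frac12-\frac{2(1+i)}{\sqrt K}-\frac{16i\ln2}{K}+O(K^{-3/2}). \tag{5}$$
The first correction thus scales as the square root of the collision rate. One has $\operatorname{Re}\nu<1$ exactly when $K>K_1\simeq3.25$, and $\nu\to3/2$ in the hydrodynamic limit.

The amplitude is
$$\mathcal A=\frac{(1+iK)\,c^2\,h'(\nu)\,\mathcal R(\nu)}{16\pi^2(1+F\Pi_e)^2},\qquad \mathcal R(\nu)=4^{-\nu}\frac{\Gamma(-\nu)\Gamma(\frac12+\nu)}{\Gamma(\nu)\Gamma(\frac12-\nu)}, \tag{6}$$
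where $\Pi_e$ is the value of $\Pi$ at the edge. The constant $c$ is defined in Eq. (C2) and tends to $\pi$ at large $K$.

A scaling argument explains why the exponent is anomalous. From now on, time is in units of $1/\Gamma_0$. The quasiparticles that survive and remain in phase at time $t$ have $\xi\sim t^{-1/2}$ and $\theta\sim(Kt)^{-1/2}$. The kernel of $A$ diverges as the inverse scattering angle, so the rate of scattering within this window is of order $\xi\theta\sim1/(t\sqrt K)$. Its time integral is a logarithm, which exponentiates.

The effect is lost if only finitely many $A_l$ are kept: the edge is then a square-root branch point. A related threshold effect produces infinitely many relaxation rates in a homogeneous classical hard-sphere gas [13].

## IV. Decay of density waves and emergence of sound

The response to a kick is $\tilde\chi(t)=\int ds\,e^{st}\tilde\chi/2\pi i$. We find that $\tilde\chi$ has finitely many poles with $\operatorname{Im}\omega\ge-\Gamma_0$. Calling their contribution $\tilde\chi_{\rm poles}$, we have at late times
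$$\tilde\chi(t)=\tilde\chi_{\rm poles}(t)+e^{-t}\left\{2\operatorname{Re}\left[\frac{\mathcal A\,(i/2K)^\nu}{\Gamma(-\nu)}\,\frac{e^{-iKt}}{t^{1+\nu}}\,\big(1+o(1)\big)\right]+X(t)\right\}. \tag{7}$$
The background $X$ varies slowly: its $n$th derivative is $O(t^{-2-n+\delta})$ for every $\delta>0$. It is subleading when $K>K_1$. The oscillation has the phase $Kt-|\operatorname{Im}\nu|\ln t$, so its frequency approaches $\omega_0$ from below.

As a check, set $F=0$ and let $K\to\infty$ in the amplitude and exponent. The tail becomes $e^{-t}t^{-3/2}\cos(Kt)/(8\sqrt\pi)$. This agrees with direct integration of Eq. (1) without in-scattering.

For $-1<F\le0$ and all sufficiently large $K$, there are no poles with $\operatorname{Im}\omega\ge-\Gamma_0$. The anomalous tail then dominates, and the late-time decay rate is exactly $\Gamma_0$, whatever $q$. At small $K$, the sound poles decay at a rate of order $K^2\Gamma_0$ [2,4]. The late-time rate is therefore nonanalytic at a finite $K$. The sharp onset of sound found with a single relaxation time [9] thus survives in the full equation.

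## V. Beyond weak interactions

Consider an isotropic Fermi liquid with finitely many Landau parameters, of any size. For a collision $1,2\to3,4$ between directions $\mathbf n_i$, define
$$q_2=|\mathbf n_1+\mathbf n_2|,\qquad q_3=|\mathbf n_1-\mathbf n_3|,\qquad q_4=|\mathbf n_1-\mathbf n_4|.$$
The standard collision phase space [1] is the uniform measure on an octant of the sphere $q_2^2+q_3^2+q_4^2=4$.

Suppose that the spin-summed collision probability $\mathcal W$ is a symmetric polynomial in $q_3^2$ and $q_4^2$, and that
$$b=\frac{\text{mean of }\mathcal W\text{ on the arc }q_3=0}{\text{mean of }\mathcal W\text{ on the octant}}>0.$$
Then Eq. (3) holds with
$$h(\nu)=b\gamma, \tag{8}$$
where $K$ is formed with the true Fermi velocity and scattering rate. The only further exclusion is a proper algebraic subset of the Landau parameters at each $K$. The exponent therefore measures the relative weight of forward scattering.

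## VI. Conclusion and outlook

We have obtained the exact edge singularity of the density response, and the tail it produces, throughout the collisionless-to-hydrodynamic crossover. These results provide a benchmark for numerical solutions and for model collision terms.

The limit $T/T_F\to0$ is taken before $t\to\infty$, and the tail carries a factor $e^{-t}$. The spectra measured at $T/T_F\approx0.2$ [2] therefore do not test it. We have not computed the threshold value of $K$, nor $c$ in closed form. The second-order collision amplitude of Refs. [5,7] contains logarithms and is not covered by the hypothesis of Sec. V.

## Appendix A: Roots of the exponent equation

The product and recurrence formulas for $\Gamma$ give
$$h(\nu)=h(0)\prod_{n\ge0}\frac{1-\nu^2/(2n+\frac12)^2}{1-\nu^2/(2n+\frac32)^2},\qquad h(\nu)h(\nu+1)=-(\nu+\tfrac12)^2. \tag{A1}$$
In the half-strip $H=\{0<\operatorname{Re}\nu<2,\ \operatorname{Im}\nu<0\}$, $\arg h$ is the sum of the angles subtended at $\nu^2$ by disjoint real intervals. Hence $0<\arg h<\pi$ there. The sign is reversed for $\operatorname{Im}\nu>0$, and $h$ is real on both axes. By Stirling's formula, $h\sim|\operatorname{Im}\nu|$ at infinity in the strip.

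For $v>0$, Eq. (A1) gives
$$\arg h(1-iv)=2\arctan\frac1{2v},\qquad \arg h(2-iv)=2\arctan\frac{4v}{3+4v^2}\le\frac\pi3 .$$
Also, $|h(2-iv)|$ equals $9h(0)$ times the product over $n\ge1$ evaluated at $\nu=iv$. It therefore increases with $v$.

For small $|\gamma|$, $H$ contains one root, near $1/2$. As $|\gamma|$ grows, the Cauchy–Riemann equations show that a root crosses a vertical line to the right if $\arg h$ decreases with $v$, and to the left if it increases.

- The line $\operatorname{Re}\nu=1$ is crossed once, to the right, at $v=(1+\sqrt2)/2$. This gives $K_1=8h(iv)^2/(v^2+\frac14)^2$.
- The line $\operatorname{Re}\nu=2$ is crossed at $v_\pm=(1+\sqrt2\pm2^{3/4})/2$. A root enters at $v_-$ before one leaves at $v_+$.

Thus $H$ contains one root, then two, then one. The last tends to the pole at $3/2$.

In the two-root interval, the squared difference of the roots is analytic in $K$. Suppose it were real at the endpoint where one root is $2-iv_+$. The roots would then have equal imaginary parts. Since $v_+>2$, both values of $-\nu^2$ would lie in the first quadrant. But $\ln h$ is injective on that convex set, because its derivative with respect to $-\nu^2$ has negative imaginary part by Eq. (A1). So the roots have equal real parts for at most finitely many $K$, which we exclude.

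The leftmost root is then unique and simple. We write $\alpha=\operatorname{Re}\nu$.

## Appendix B: Integral equation and analytic continuation

Set $\sigma=s+1$, $u=-\tanh y$ and $U(y)=\sin(\theta/2)=(1+e^{-2y})^{-1/2}$. Define
$$\kappa^2=\sigma-iK\tanh y=-2iK(z+U^2),\qquad \operatorname{Re}\kappa\ge0.$$
The kernel of $G=(\kappa^2-\partial_x^2)^{-1}$ is
$$\frac{e^{-\kappa|x-x'|}}{2\kappa}=\frac1{2\kappa}+G_r,\qquad G_r=-\frac{|x-x'|}2+\frac\kappa4(x-x')^2+\kappa^2G_2(\kappa). \tag{B1}$$
We regard $G$ as a map from $L^2(\cosh x\,dx)$ to $L^2(\operatorname{sech}x\,dx)$, and $S$ as a bounded map back. Then $G_r$ and $G_2$ are Hilbert–Schmidt and analytic for $\operatorname{Re}\kappa>-1/2$. We write $\langle f|g\rangle=\int fg\,dx$ and $(f,g)=\int\langle f|g\rangle\,dy$. Note that $\langle1|S\rangle=2$.

The operator $1/(2l+1)$ has kernel $1/|\mathbf n-\mathbf n'|$ with respect to $d\Omega'/4\pi$. Its azimuthal average is $(\cosh y\cosh y')^{1/2}C(|y-y'|)$, where
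$$C(w)=e^{-w/2}\,{}_2F_1(\tfrac12,\tfrac12;1;e^{-2w}),\qquad \int C(|y|)e^{-\mu y}dy=\frac1{h(\mu)}\quad(|\operatorname{Re}\mu|<\tfrac12).$$
The last identity is the classical Mellin transform of the Coulomb kernel in a plane, familiar from the Kato–Herbst inequality [14].

Let $C$ also denote convolution with this kernel, and let $P$ be the reflection $y\to-y$. The Dyson equation for $R$ reads $R=\langle\psi_0,Gf\rangle$ with $f=\psi_0+ASGf$. For $\varphi=\operatorname{sech}^{1/2}\!y\,f$ and $j=\operatorname{sech}^{1/2}\!y\,\psi_0$, it becomes
$$\varphi=j+BV\varphi,\qquad R=\tfrac12(j,V\varphi),\qquad B=S(2-P)C, \tag{B2}$$
$$V=\operatorname{sech}y\;G=\frac\gamma4\,\frac{U(-y)}{\sqrt{1+z/U(y)^2}}\,|1\rangle\langle1|+\operatorname{sech}y\;G_r. \tag{B3}$$

To continue $R$ in $\sigma$, we deform the contour, as in the theory of resonances [15]. We take $y=r-i\pi r/4$ for $|r|\le1$, and $y=r-i(\pi/4)\operatorname{sgn}r$ otherwise. For large $\sigma$, every term of the Neumann series of Eq. (B2) is analytic in $|\operatorname{Im}y|\le\pi/4$. Since $C(w)$ is analytic for $\operatorname{Re}w>0$, Cauchy's theorem shows that $R$ is unchanged.

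On this contour, $B$ is still symmetric for $(\cdot,\cdot)$. It equals $S[(2-P)C_0+D]$, where $C_0$ is the convolution in the real variable $r$. The kernel of $C-C_0$ vanishes when both points lie on the same horizontal part. Since $C(w)=e^{-w/2}+O(e^{-5w/2})$, $D$ is Hilbert–Schmidt and
$$(Dv)(r)=\ell_\pm(v)\,e^{-|r|/2}+O(e^{-2|r|})\|v\|_2\qquad(r\to\pm\infty), \tag{B4}$$
with bounded functionals $\ell_\pm$.

Let $\Sigma$ be the closure of the set of points $iK\tanh y-\lambda$, with $y$ on the contour and $\lambda\ge0$. For $\sigma\notin\Sigma$, $V$ decays exponentially in $r$, so $BV$ is compact and analytic. We use the analytic Fredholm theorem [16]: an analytic family of the form "invertible plus compact" on a connected domain has a meromorphic inverse if it is invertible at one point.

Hence $R$ is meromorphic off $\Sigma$. This region includes:

- the quadrant $Q=\{\operatorname{Re}\sigma\ge0,\ \operatorname{Im}\sigma\le0\}$, except for $0$ and $-iK$;
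- the sectors of Eq. (3), near $\sigma=-iK$;
- the sector $-2\pi/3\le\arg\sigma\le0$, near $\sigma=0$.

The upper half-plane follows from $R(\bar s)=\overline{R(s)}$.

## Appendix C: Solution at the edge

**Existence.** At $z=0$ we have $\kappa=\kappa_e=4U/\gamma$. On the contour, $-\pi/8\le\arg U\le\pi/4$. So $V_e=V|_{z=0}$ is analytic in $\gamma$ for $0<\arg\gamma<3\pi/8$, with norm $O(|\gamma|)$.

Let $\Theta$ project on $r<0$. Up to a compact operator, $BV_e=\frac\gamma4|S\rangle\langle1|(2-P)C_0\Theta$. The nonzero spectrum of this term is that of $\frac\gamma2\Theta(2-P)C_0\Theta$. It lies on $\gamma\mathbb R$ and so avoids $1$. The Fredholm theorem then makes $\varphi_e=(1-BV_e)^{-1}j\in L^2$ meromorphic in $\gamma$. We exclude the poles of the inverse.

**Small-angle behavior.** Define
$$m=\langle1|\varphi_e\rangle,\qquad g=j+SDV_e\varphi_e,\qquad n=(2-P)V_e\varphi_e-\tfrac\gamma2m\,|1\rangle .$$
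As $r\to-\infty$, Eq. (B3) shows that $n$ is a linear combination of $\varphi_e(r)$ and $\varphi_e(-r)$, with operator coefficients of the form ${\rm const}\times e^r+O(e^{2r})$. With $\hat f(\mu)=\int e^{-\mu r}f\,dr$, Eq. (B2) gives, initially for imaginary $\mu$,
$$\hat m(\mu)=\frac{\langle S|\hat n\rangle+h(\mu)\langle1|\hat g\rangle}{h(\mu)-\gamma}. \tag{C1}$$
By Eq. (B4), the only singularity of $\hat g$ in $0<\operatorname{Re}\mu<2$ is a simple pole at $1/2$. It is cancelled by the zero of $h$. We continue Eq. (C1) in two steps.

1. The function $\hat n$ is analytic for $0<\operatorname{Re}\mu<1$. There $\hat m$ has poles only at roots $\nu_i$ of Eq. (4). By Eq. (B2), the transforms of $\varphi_e$ and $P\varphi_e$ have at most these poles and a simple one at $1/2$.
2. Consequently $\hat n$ continues to $\operatorname{Re}\mu<2$, with poles at most at $\nu_i+1$ and a simple one at $3/2$. The latter is cancelled in Eq. (C1) by the pole of $h$.

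The multipliers are bounded at large $|\operatorname{Im}\mu|$. Shifting the inversion line and using Plancherel's theorem gives, for some $\delta>0$,
$$m=c\,e^{\nu y}+m_1,\qquad e^{-(\alpha+\delta)r}m_1\in L^2(-\infty,0). \tag{C2}$$

**The constant $c$ does not vanish identically.** With $\gamma=h(\nu)$, the residue of Eq. (C1) makes $c$ a meromorphic function of $\nu$ on
$$\Omega=\{\nu\in H:\ \arg h<3\pi/8\}.$$
This set is connected. Indeed, $\arg h$ is bounded and harmonic. It equals $\pi$ on $(1/2,3/2)$ and is at most $\pi/3$ on the rest of the boundary, which is a single arc through infinity. By the minimum principle, every component of $\Omega$ meets a neighborhood of that arc.

Now let $\gamma\to0$, so that $\nu=\frac12-\gamma+O(\gamma^2)$. The coefficients in $n$ are $O(\min(|\gamma|,e^r))$, so $\hat n(\nu)\to0$. The coefficient of $e^{y/2}$ in $\langle1|g\rangle$ is $\pi+O(\gamma)$. Equation (C1) then gives $c\to\pi$. The zeros of $c$ are therefore isolated, and we exclude them.

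## Appendix D: Expansion around the edge

Let $Y=\frac12\ln z$ and $L=|\operatorname{Re}Y|$. At large negative $r$, Eq. (B3) reduces to $V\simeq\frac\gamma4U(y-Y)|1\rangle\langle1|$. In the sectors of Eq. (3), $|\operatorname{Im}(y-Y)|$ stays below and away from $\pi/2$.

**The inner operator.** The operator $1-\gamma C_0U$ is invertible, since $C_0$ and $U$ are positive and $\gamma$ is not real. Replacing $U(r)$ by $U(r+\zeta)$, with $|\operatorname{Im}\zeta|<\pi/2$, is a compact analytic perturbation. The set of $\zeta$ where invertibility fails is discrete and invariant under real translations. It is therefore empty.

**Uniform invertibility.** Suppose that $\|\phi\|_2=1$ and $(1-BV)\phi\to0$ along a sequence $z\to0$. Take an even cutoff $w$, equal to $1$ for $|r|<L/3$ and to $0$ for $|r|>2L/3$, with slope $O(1/L)$. Its commutator with $B$ tends to zero in norm.

On the support of $w$, $V-V_e\to0$ uniformly, so $w\phi\to0$. For $(1-w)\phi$, apply $\Theta\langle1|$ to the equation. The terms containing $P$ or $D$ vanish in the limit, leaving the inner operator. Thus $\Theta(1-w)\langle1|\phi\rangle\to0$, and the equation gives $(1-w)\phi\to0$. This contradicts $\|\phi\|_2=1$. Since $BV$ is compact, $(1-BV)^{-1}$ exists and is bounded as $z\to0$.

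With $W=V-V_e$, the resolvent identity gives exactly
$$2(R-R_e)=(\varphi_e,W\varphi_e)+\big(W\varphi_e,(1-BV)^{-1}BW\varphi_e\big). \tag{D1}$$

**First term.** We treat the parts of Eq. (B1) in turn, using $|z+U^2|\gtrsim|z|+|U|^2$ and $|\operatorname{sech}y|\lesssim|U|$.

The part $\kappa^2G_2$ has second derivative $O(1/|\kappa|)$ with respect to $\kappa^2$. It contributes a term linear in $z$, plus $O(|z|^2)$.

The part linear in $\kappa$ contributes $\frac12\int\operatorname{sech}y\,(\kappa-\kappa_e)\,m\,\langle x^2|\varphi_e\rangle\,dy$. After its linear term in $z$ is removed, it is bounded by a constant times
$$|z|\int\min(1,|z/U^2|)\,|m|\,\|\varphi_e(r)\|\,dr=O(|z|^{1+p/2})\qquad\text{for any }p<\alpha.$$
This is $o(|z|^\alpha)$ because $\alpha<2$.

The singular part contributes
$$\frac\gamma4\int U(-y)\,m^2\left[(1+z/U^2)^{-1/2}-1\right]dy.$$
The region $r>-1$ is analytic in $z$. For $r<-1$, Eq. (C2) gives $U(-y)m^2dy=(c^2U^{2\nu}+\varrho)\,dU/U$, with $\int|\varrho|\,|U|^{-2\beta}dr<\infty$ for some $\beta$ slightly above $\alpha$. The bracket is $O(|z/U^2|^\beta)$, after removal of its linear term if $\beta>1$. So $\varrho$ contributes a linear term plus $o(|z|^\alpha)$. The pure power gives a beta integral, continued in $\nu$ if $\alpha\ge1$. Altogether,
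$$(\varphi_e,W\varphi_e)={\rm const}\times z+\frac\gamma4c^2I\,z^\nu+o(|z|^\alpha),\qquad I=\frac{\Gamma(-\nu)\Gamma(\nu+\frac12)}{2\sqrt\pi}.$$

**Second term.** Let $\Phi(y)=[U(y)-1]e^{\nu y}$, which lies in $L^2$ because $0<\alpha<2$. The regular part of $W$ has norm $O(|z|)$, so Eq. (C2) gives, in $L^2$,
$$W\varphi_e=\frac\gamma4\,c\,z^{\nu/2}\,\Phi(y-Y)\,|1\rangle+o(|z|^{\alpha/2}).$$
Set $\eta=(1-\gamma C_0U)^{-1}C_0\Phi$, solved on the horizontal line traced by $y-Y$ for $r<-1$. Substitution shows that
$$(1-BV)\,S(2-P)\eta(y-Y)=B\,\Phi(y-Y)|1\rangle+o(1),$$
because the reflected profile lies where $V\to0$. By uniform invertibility, the second term of Eq. (D1) is $\frac{\gamma^2}4c^2z^\nu\int\Phi\eta+o(|z|^\alpha)$.

The integral $\int\Phi\eta$ is analytic in the shift of the line and invariant under real shifts. It can therefore be evaluated on the real axis. Thus
$$R=R_e+R_1z+\frac\gamma8c^2Jz^\nu+o(|z|^\alpha),\qquad J=I+\gamma\int\Phi\eta\,dy. \tag{D2}$$

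**Evaluation of $J$.** With $\gamma=h(\nu)$, $J$ is analytic on $H$, so we may take $\alpha<1/2$. Let
$$M(y)\propto e^{y/2}\,{}_2F_1(\tfrac14+\tfrac\nu2,\tfrac14-\tfrac\nu2;1;-e^{2y}),$$
normalized so that $M\sim e^{\nu y}$ as $y\to+\infty$. Euler's transformation gives $UM$ by the replacements $e^{y/2}\to e^{3y/2}$ and $\frac14\to\frac34$. The Mellin–Barnes formula then yields, for $\alpha<\operatorname{Re}\mu<1/2$,
$$\hat M(\mu)\propto\frac{\Gamma(\frac14-\frac\mu2)}{\Gamma(\frac34+\frac\mu2)}\,\Gamma\!\Big(\frac{\mu+\nu}2\Big)\Gamma\!\Big(\frac{\mu-\nu}2\Big),\qquad \widehat{UM}=\frac{h(\mu)}{\gamma}\hat M .$$
Hence $M=\gamma C_0UM$. Since $\gamma C_0e^{\nu y}=e^{\nu y}$ and $M-e^{\nu y}\in L^2$, we have $M=e^{\nu y}+\gamma\eta$.

The residue of $\hat M$ is $1$ at $\nu$. By the duplication formula, it is $\mathcal R(\nu)$ at $-\nu$. Therefore
$$J=\int e^{\nu y}(U-1)M\,dy=\lim_{\mu\to-\nu}\Big[\frac{h(\mu)}\gamma-1\Big]\hat M(\mu)=-\frac{h'(\nu)\mathcal R(\nu)}{\gamma}.$$
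This is nonzero because $\nu$ is a simple, nonreal root. Inserting Eq. (D2) into Eq. (2) proves Eqs. (3) and (6), provided that $1+F\Pi_e\ne0$. This condition is settled next.

## Appendix E: Rare collisions and late times

**Large $K$.** For $\sigma\in Q$, the geometry of the contour gives
$$|\kappa|^2\gtrsim(K+|\sigma|)\min(|r|,e^{2r},1).$$
Since $\|G\|\lesssim1/|\kappa|$, we get $\|V(r)\|\lesssim K^{-1/2}(1+|r|^{-1/2})$. The kernel of $B$ decays exponentially and has only logarithmic singularities, so $B$ maps $L^p$ to $L^\infty$ for $p>1$. Hence $\|BV\|=O(K^{-1/2})$ on $L^\infty$. Off $\Sigma$, invertibility on $L^\infty$ and on $L^2$ are equivalent, because $BV$ maps each space into the other.

From $\kappa^2G\psi_0=\psi_0+G\psi_0''$ we obtain $\|G\psi_0\|\lesssim\min(|\kappa|^{-1},|\kappa|^{-2})\le|\kappa|^{-5/4}$. Thus $\|Vj\|_p\lesssim(K+|\sigma|)^{-5/8}$ for $1\le p<8/5$. It follows that $R-\frac12(j,Vj)=O((K+|\sigma|)^{-5/4})$. Integrating $(j,Vj)$ over $u$ gives, uniformly on $Q$,
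$$\Pi=1-\frac\pi4\int d\xi\,\operatorname{sech}^2\!\Big(\frac{\pi\xi}2\Big)\,\zeta\arctan\frac1\zeta+O(K^{-1/4}),\qquad \zeta=\frac{\sigma+\xi^2}K .$$

The real part of $\zeta\arctan(1/\zeta)$ is nonnegative on the imaginary axis, and hence for $\operatorname{Re}\zeta>0$. So $\operatorname{Re}\Pi\le1+o(1)$. For $-1<F\le0$, this gives $\operatorname{Re}(1+F\Pi)>0$ at large $K$, which proves the absence of poles.

The same formula gives $\Pi\to1$ at $\sigma=0$, and $\Pi_e\sim-\frac12\ln K$. Both values are meromorphic in $K$, by Appendix C and the next paragraph. For any $F>-1$, $1+F\Pi$ therefore vanishes at these points only for isolated $K$, which we exclude. None of our exclusions occurs at large $K$.

**The point $\sigma=0$.** Let $V_0=V|_{\sigma=0}$, and now put $W=V-V_0$. In the sector of Appendix B, $\|W\|\lesssim|r|^{-1/2}\min(1,|\sigma/r|)$ for $|r|<1$, and $\|W\|\lesssim|\sigma|e^{-|r|}$ elsewhere. Thus
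$$\|W\|_p\lesssim|\sigma|^{1/p-1/2}\qquad(1\le p<2).$$
It follows that $BV\to BV_0$ in norm on $L^\infty$. The limit is compact, analytic in $K$, and small at large $K$. So $1-BV_0$ is invertible except at isolated $K$, which we exclude.

We apply Eq. (D1) around this point, with $\varphi_0=(1-BV_0)^{-1}j$. Its second term is $O(\|W\|_1\|W\|_p)=O(|\sigma|^{1-\delta})$, on taking $p$ close to $1$.

In the first term, $f=\cosh^{1/2}\!y\,\varphi_0$ is Hölder continuous of order $\frac12-\delta$ near $0$, because $V_0\varphi_0\in L^p$ for all $p<2$. Replacing $f$ by $f(0)$ on $|r|<1$ costs $O(|\sigma|^{1-\delta})$. What remains involves $\int G\,d\tanh y=(2i/K)\int\kappa G\,d\kappa$. Since $\kappa G$ is analytic, this integral depends only on its endpoints and changes by $O(\sigma)$. Hence $R-R|_{\sigma=0}=O(|\sigma|^{1-\delta})$.

**Inversion.** Number conservation gives
$$\Pi=\frac{K^2}{s}\,\langle u\psi_0,(s+\mathcal L+iKu)^{-1}u\psi_0\rangle .$$
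Since $\mathcal L$ is self-adjoint, the resolvent has norm at most $1/(|\operatorname{Im}s|-K)$ for $|\operatorname{Im}s|>K$. So $\tilde\chi=O(|s|^{-2})$ in vertical strips. Poles in $\operatorname{Re}\sigma\ge0$ can accumulate neither at infinity nor at $0$ or $\pm iK$, and are thus finite in number.

We shift the inversion contour slightly to the left of $\operatorname{Re}\sigma=0$, leaving wedges attached to $0$ and $\pm iK$. The poles give $\tilde\chi_{\rm poles}$. Relative to $e^{-t}$, the vertical pieces and the polynomial terms on the wedges are exponentially small.

On the wedge at $-iK$, $z=(i/2K)(\sigma+iK)$. Hankel's integral maps $(\sigma+iK)^\nu$ to $e^{-iKt}t^{-1-\nu}/\Gamma(-\nu)$. The wedge at $+iK$ gives the complex conjugate. The wedge at $0$ gives $X$, and each time derivative adds a factor $\sigma$ to its integrand. This proves Eq. (7).

## Appendix F: General collision probability

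Let $w_i(q)$ be the mean of $\mathcal W$ at fixed $q_i=q$, divided by its mean on the octant. Each $w_i$ is a polynomial in $q^2$, and $w_3(0)=b$. The energy dependence of the collision operator is unchanged [1,3], while the kernel of $A$ becomes
$$\frac{4w_3(|\mathbf n-\mathbf n'|)}{|\mathbf n-\mathbf n'|}-\frac{2w_2(|\mathbf n+\mathbf n'|)}{|\mathbf n+\mathbf n'|}.$$
The constant terms of the $w_i$ replace $2-P$ by $2b-w_2(0)P$. The other terms involve $|\mathbf n\mp\mathbf n'|^{2k-1}$ with $k\ge1$. For $r<r'$, the azimuthal average of $|\mathbf n-\mathbf n'|^{2k-1}$ is
$$[2U(-y)U(y')]^{2k-1}\,{}_2F_1(\tfrac12-k,\tfrac12-k;1;e^{2(y-y')}).$$
This kernel is bounded and continues to the deformed contour.

As $r\to-\infty$, it differs from its limit by $O\big(|U(y')|(e^{2r}+e^{2(r-r')})\big)$ for $r'>r$, and by $O(e^r)$ for $r'<r$. After including the two factors $\operatorname{sech}^{1/2}$, the Cauchy–Schwarz inequality gives Eq. (B4). These terms can therefore be absorbed in $D$. Appendices C and D then apply with $b\gamma$ in the denominator of Eq. (C1) and in the inner operator. This gives Eq. (8).

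The same argument applies to the sources $P_l\psi_0$ and, by polarization, to the matrix elements $R_{ll'}$ between them. Finitely many Landau parameters $F_l$ form a finite-rank perturbation, so $\tilde\chi$ is a rational function of $s$, the $F_l$ and the $R_{ll'}$. Its denominator at the edge and its coefficient of $z^\nu$ are both nonzero when all $F_l=0$. They can therefore vanish only on a proper algebraic subset of the $F_l$.
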